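\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}

\title{The joints theorem is not local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct simple matroids in which $L$ lines form more than $L^{1.51}$ joints, although any $L^{1/25}$ of the points can be realized in $\RR^3$. The realizations are compatible, so these matroids carry reguli and all other surfaces of small degree, with their usual algebraic properties.
\end{abstract}

A joint of a set of lines in $\RR^3$ is a point where three non-coplanar lines of the set meet. The joints theorem of Guth and Katz \cite{GK} says that $L$ lines have $O(L^{3/2})$ joints. The proof was shortened in \cite{KSS} and \cite{Q}, and the theorem is now known over every field \cite{CI}, with the sharp leading constant \cite{YZ}, and for varieties in place of lines \cite{TYZ}. All of these arguments use polynomials whose degree grows with $L$. Before that, planes and reguli gave $O(L^{7/4})$ \cite{CEGPSSS}, and adding real cell decompositions gave $O(L^{1.6232})$ \cite{FS}.

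Guth and Suk \cite{GS} asked why high degree should be needed. They showed that $L$ lines in a simple matroid can have $L^{2-\eps}$ joints, so the basic facts about lines and planes are too weak. Their examples do not explain why reguli were not enough, and they posed this as an open problem. The same question can be asked about cubic surfaces, about surfaces of degree $100$, or about any list of configuration theorems.

In this paper we treat all of these tools together. We give a structure that violates the joints theorem by a power of $L$, and yet obeys \emph{every} algebraic statement about $L^{1/25}$ points that is true in $\RR^3$. An argument that uses geometry only through such statements applies to our structure as well, however clever its combinatorics may be. So it cannot prove the joints theorem, even with a loss of $L^{\eps}$. We also show that natural axioms for planes and reguli give an exponent between $5/3$ and $7/4$.

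By an algebraic statement we mean one built from polynomial equations, with no use of the order on $\RR$. This restriction matters. Using the order, Guth \cite{G} proved nearly sharp incidence bounds for lines in $\RR^3$ by partitioning with polynomials of bounded degree. The polynomial proof of the joints theorem makes no use of the order, and our result says that such a proof has to relate at least $L^c$ points at once, for an absolute constant $c>0$.

\section{Background on local configurations}

We first define the structures we will build, and then state the results. We follow \cite{GS} for matroids: lines and planes are flats of rank 2 and 3, and a joint is a point on three of the given lines that do not lie in a plane. We write $\PP^3$ for complex projective space. A property holds at a \emph{general} point of an irreducible variety if it holds on a non-empty Zariski open set.

Let $E$ be a finite set and let $k\ge 7$. A \emph{$k$-local configuration} on $E$ consists of an irreducible closed subvariety $X_A\subset(\PP^3)^A$ for each $A\subset E$ with $|A|\le k$, such that forgetting coordinates maps $X_B$ onto $X_A$ whenever $A\subset B$. It is \emph{real} if the real points are Zariski dense in every $X_A$. An actual set of points in $\RR^3$ is an example, with each $X_A$ a single point.

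A \emph{relation} is a constructible subset of $(\PP^3)^r$, with $r\le k$. We say that a tuple of elements of $E$, with underlying set $A$, satisfies the relation if a general point of $X_A$ does. By compatibility, we get the same answer from any larger set of at most $k$ elements. This has the following consequence.

\begin{quote}
If a Boolean combination of relations holds for all $k$-tuples of points in real projective 3-space, then it holds for all $k$-tuples in any real $k$-local configuration.
\end{quote}

Indeed, we can test it at a general real point of $X_A$. There is no limit on the degrees of the equations defining a relation. By Chevalley's theorem, relations may also quantify over auxiliary complex points, lines and surfaces. For instance, ``$x$ lies on the regulus through the lines $x_1x_2$, $x_3x_4$, $x_5x_6$'' is a relation. So is ``every surface of degree $D$ through $x_1,\dots,x_m$ is singular at $x$.'' A surface of degree $D$ is determined by about $D^3/6$ points. So a local configuration has surfaces of all degrees up to about $k^{1/3}$, and interpolation, B\'ezout's theorem and the facts about singular points are available for them.

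In particular, call a set of at most four elements independent if it satisfies the relation of projective independence. The matroid axioms involve at most seven elements, so this defines a matroid on $E$. The lines and joints of the configuration are those of this matroid. The restriction of the matroid to a set $A$ with $|A|\le k$ is represented by a general point of $X_A$.

Here is our main result.

\begin{theorem}\label{main}
Let $0<\kappa<1/16$ and $\eps>0$. For all sufficiently large $L$, there is a real $\lfloor L^\kappa\rfloor$-local configuration, whose matroid is simple of rank 4, containing a set of at most $L$ lines with at least
$$L^{(23-8\kappa)/15-\eps}$$
joints. If the configuration is not required to be real, then we can take any $0<\kappa<1/12$ and get $L^{(17-6\kappa)/11-\eps}$ joints.
\end{theorem}

Both exponents exceed $3/2$ when $\eps$ is small. Taking $\kappa=1/25$ gives the statement in the abstract. Taking $\kappa$ small gives the following.

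\begin{cor}
For every $\eps>0$ there is a $\kappa>0$ so that, for all large $L$, some simple matroid contains at most $L$ lines with at least $L^{23/15-\eps}$ joints, and each of its restrictions to at most $L^\kappa$ points is the matroid of a set of points in $\RR^3$.
\end{cor}

If reguli are the only surfaces besides planes, then there are examples with more joints. Call a line of a simple matroid \emph{long} if it has at least three points, and call two lines \emph{skew} if they are not coplanar. A \emph{matroid with reguli} is a simple matroid with a family of subsets, called reguli, such that:

\begin{enumerate}
\item[(R1)] Three pairwise skew long lines lie in a unique regulus.
\item[(R2)] A line with three points in a regulus is contained in it.
\item[(R3)] The long lines in a regulus fall into two classes. Lines in the same class are skew, and lines in different classes meet.
\end{enumerate}

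\begin{theorem}\label{reguli}
In a matroid with reguli, $L$ lines have $O(L^{7/4})$ joints. For arbitrarily large $L$, there are examples with $\Omega(L^{5/3})$ joints.
\end{theorem}

The upper bound is the argument of \cite{CEGPSSS} in axiomatic form. It also applies to $k$-local configurations with $k\ge20$, so the exponent in Theorem \ref{main} cannot be raised above $7/4$. We have not determined the sharp exponent in either theorem.

Section \ref{regulisec} proves Theorem \ref{reguli}, and Section \ref{construction} proves Theorem \ref{main}. The two sections are independent.

We will use a few classical facts about lines in projective 3-space. Three pairwise skew lines lie on a unique quadric, which is smooth. They belong to one of its two rulings, and their common transversals are the lines of the other ruling. The transversals of two skew lines form a copy of $\PP^1\times\PP^1$. Every point off the two lines lies on exactly one transversal, and a general transversal is skew to any given third line.

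\section{Bounds from planes and reguli}\label{regulisec}

\noindent\emph{Proof of Theorem \ref{reguli}.} We start with the upper bound. Lines that are not long contain at most $2L$ joints in all, so we discard them. For each remaining joint, fix three non-coplanar lines through it.

While some plane or regulus contains more than $L^{1/4}$ of the lines, delete those lines, together with every joint that uses one of them. A deleted joint lies on the surface. By non-coplanarity and (R3), one of its three lines does not lie in the surface, and such a line has at most two points on the surface. So each step deletes at most $2L$ joints. There are at most $L^{3/4}$ steps.

Now form a graph on the remaining lines, in which each remaining joint contributes one edge, between two of its three lines. A common neighbor of three lines meets them in three distinct points. If two of the three lines are coplanar, then it lies in their plane. Otherwise it lies in their regulus. So any three vertices have at most $L^{1/4}$ common neighbors. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, the graph has $O(L^{1/12}L^{5/3})=O(L^{7/4})$ edges.

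For the lower bound we use the Hermitian surface, which is a familiar obstruction in other incidence problems (see \cite{EH}). Let $E$ be the set of $\FF_{q^2}$-points of $\sum_{i=0}^3x_i^{q+1}=0$. It has $(q^2+1)(q^3+1)$ points and contains $(q+1)(q^3+1)$ lines. Each point is on $q+1$ of these lines, and no three of them form a triangle with distinct corners \cite{PT}.

Guth and Suk \cite[Proposition 3.1]{GS} turn such a triangle free system into a simple matroid of rank at most 4. (Their proof uses the ambient space only to know that two lines share at most one point.) Three points are dependent if they lie on a line of the system. Four points are dependent if three of them are, or if they lie in the union of two meeting lines of the system. In this matroid, the long lines are the lines of the surface, and any three of them through a point are non-coplanar. Two disjoint long lines are skew, since two meeting transversals through four distinct points on them would create a triangle.

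Define a regulus to be the intersection of $E$ with the quadric through three pairwise disjoint long lines. Then (R1)--(R3) follow from the classical facts above. Finally, keep each long line with probability $1/q$. The expected number of lines is $O(q^3)$, and each point becomes a joint with probability bounded away from zero. So some choice has $O(q^3)$ lines and $\Omega(q^5)$ joints. \hfill$\square$

\section{Constructing local configurations with many joints}\label{construction}

We will describe our configuration by a graph. The vertices will be the lines, the edges will record which lines meet, and the triangles will be the joints. The graph will be dense, but all of its small subgraphs will be sparse.

For a set $A$ of vertices, let $e(A)$ be the number of edges inside $A$. A graph is \emph{$\beta$-sparse} if each edge lies in at most one triangle and
\begin{equation}\label{sparse}
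e(A)<\beta(|A|-2)+1\qquad\text{whenever }|A|\ge3.
\end{equation}
We use $\beta=11/5$ and $\beta=15/7$. The second condition is stronger, and both exclude $K_{3,4}$.

Let $\GG$ be the 4-dimensional Grassmannian of lines in $\PP^3$. A \emph{good realization} of a graph $H$ with vertex set $V$ is a tuple $(\ell_v)\in\GG^V$ such that:

\begin{enumerate}
\item[(G1)] The lines are distinct, and $\ell_u$ meets $\ell_v$ exactly when $uv$ is an edge.
\item[(G2)] The three lines of each triangle are not coplanar. (So they are concurrent.)
\item[(G3)] No four pairwise skew lines of the tuple lie on a quadric.
\end{enumerate}

Let $U_H$ be the set of good realizations. It is an open subset of the subvariety of $\GG^V$ cut out by one equation for each edge.

Call $B\subset V$ \emph{closed} if there is no non-empty $D\subset V\setminus B$ all of whose vertices have at least five neighbors in $B\cup D$. Equivalently, we can get from $H$ to the induced subgraph $H[B]$ by repeatedly deleting a vertex of degree at most 4.

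The theorem rests on three propositions.

\begin{prop}\label{complex}
If $H$ is $11/5$-sparse, then $U_H$ is non-empty and irreducible. If $B$ is closed in $H$, then the restriction map $U_H\to U_{H[B]}$ is dominant.
\end{prop}

\begin{prop}\label{real}
If $H$ is $15/7$-sparse, then the real points are Zariski dense in $U_H$.
\end{prop}

\begin{prop}\label{graph}
Suppose that $2<\beta<3$, $\kappa>0$, and $(1+(\beta-1)\kappa)/\beta<\eta<1/2$. For large $L$, there is a graph $G$ with at most $L$ vertices and at least $L^{2-\eta-o(1)}$ triangles, with the following properties.
\begin{enumerate}
\item Each edge lies in exactly one triangle, and each vertex lies in at least two.
\item Each induced subgraph with at most $50L^\kappa$ vertices is $\beta$-sparse.
\end{enumerate}
\end{prop}

To beat the exponent $3/2$ we need $\beta>2$, and this is where the difficulty lies. Graphs of maximum degree 3 can be realized by adding one line at a time \cite{PTT}. Raz \cite{R} and Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS} studied the variety of all solutions of the edge equations. That variety is reducible once there are more than about $2|V|$ edges, because the solutions with all lines concurrent already have dimension $2|V|+3$. Conditions (G1)--(G3) single out one component. Getting irreducibility from a general position condition is an idea of Lov\'asz, Saks and Schrijver \cite{LSS}. The closure used below is of the kind familiar from sparse random graphs \cite{SS}.

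\vskip5pt

\noindent\emph{Proof of Theorem \ref{main}.} Take $\beta=15/7$ for the first statement and $\beta=11/5$ for the second. The lower limit for $\eta$ in Proposition \ref{graph} is $(7+8\kappa)/15$ or $(5+6\kappa)/11$, and it is less than $1/2$. Choose $\eta$ slightly above it. Let $G$ be the resulting graph, let $E$ be its set of triangles, and let $k=\lfloor L^\kappa\rfloor$.

Let $S$ be a set of at most $3k$ vertices. Call $B\supset S$ an \emph{$S$-core} if $|B|\le50k$ and every vertex of $B\setminus S$ has at least five neighbors in $B$. Then
$$\tfrac52(|B|-|S|)\le e(B)\le\tfrac{11}5|B|,$$
so in fact $|B|\le25k$. Hence the union of two $S$-cores is an $S$-core, and there is a largest one, $\bar S$. Suppose that $S\subset T$ and $|T|\le3k$. Then $\bar S\cup T$ is a $T$-core, so $\bar S\subset\bar T$. By maximality, $\bar S$ is closed in $G[\bar T]$.

Given $A\subset E$ with $|A|\le k$, let $S$ be the set of vertices of the triangles in $A$. A good realization of $G[\bar S]$ gives a point for each triangle of $A$, namely the common point of its three lines. Let $X_A$ be the closure of the image of this map $U_{G[\bar S]}\to(\PP^3)^A$. By Proposition \ref{complex}, $X_A$ is irreducible, and for $A\subset A'$ the projection $X_{A'}\to X_A$ is dominant. These varieties are projective, so the projection is onto. We have a $k$-local configuration. When $\beta=15/7$, it is real by Proposition \ref{real}.

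In a good realization, the point of a triangle $s$ lies on $\ell_v$ only if $v\in s$. Otherwise $v$ would be adjacent to all of $s$, and some edge would lie in two triangles. It follows that distinct triangles give distinct points, so the matroid is simple. It also follows that the triangles containing a vertex $v$ form a line of the matroid, since there are at least two of them. This gives at most $L$ lines. Given a triangle $s$, choose another point on each of its three lines. By (G2), these three points and $s$ are independent. So every element of $E$ is a joint. \hfill$\square$

\subsection{Adding one line}

In this subsection and the next, $H$ is $11/5$-sparse with vertex set $V$. Its average degree is less than $22/5$, so it has a vertex of degree at most 4.

Let $w$ have degree $d\le4$, and fix a good realization of $H-w$. A \emph{candidate} for $w$ is a line that meets $\ell_u$ for each neighbor $u$ of $w$, and passes through $\ell_u\cap\ell_v$ for each triangle $uvw$. Any good realization of $H$ extending the given one uses a candidate.

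The edges among the neighbors of $w$ form a matching. So a candidate has to pass through $j$ given points and meet $i$ given lines, where $i+2j=d$. We call $(i,j)$ the type of $w$. By (G1), the points are distinct, and the lines are pairwise skew and avoid the points. The candidates are as follows.

\begin{itemize}
\item In types $(0,0)$, $(1,0)$, $(2,0)$ and $(0,1)$, they form an irreducible variety of dimension $4-d$.
\item In type $(3,0)$ they form a ruling of a quadric, and in type $(1,1)$ they form a pencil.
\item In types $(2,1)$ and $(0,2)$ there is exactly one.
\item In type $(4,0)$ there are one or two, because by (G3) the fourth line does not lie on the quadric through the other three.
\end{itemize}

\begin{lemma}\label{dom}
Every component of $U_H$ has dimension $4|V|-e(V)$. If $B$ is closed, then every component of $U_H$ dominates a component of $U_{H[B]}$.
\end{lemma}

\begin{proof}
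Counting equations shows that each component has dimension at least $4|V|-e(V)$. If $w$ has degree $d\le4$, then the fibers of $U_H\to U_{H-w}$ have dimension at most $4-d$. By induction we get equality, and each component of $U_H$ must dominate a component of $U_{H-w}$. For a closed set, we repeat this step.
\end{proof}

\begin{lemma}\label{twoedges}
The following holds on a dense open subset of $U_H$. Whenever four vertices $u,v,a,b$ span just the two edges $uv$ and $ab$, the point $\ell_u\cap\ell_v$ is not in the plane of $\ell_a$ and $\ell_b$.
\end{lemma}

\begin{proof}
Let $B=\{u,v,a,b\}$. The variety $U_{H[B]}$ is irreducible, and its general point clearly has this property. So it suffices to show that $B$ is closed. Suppose that each vertex of a set $D$ outside $B$ has five neighbors in $B\cup D$, and that $n=|D|\ge1$. Then $n\ge2$, and
$$5n\le e(D)+e(B\cup D)-2<\tfrac{11}5(n-2)+\tfrac{11}5(n+2)=\tfrac{22}5n,$$
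which is impossible.
\end{proof}

\subsection{Complex realizations}

Here we prove Proposition \ref{complex}. By Lemma \ref{dom}, it is enough to show that $U_H$ is non-empty and irreducible. We use induction on $|V|$, and assume both properties for all smaller graphs.

\begin{lemma}
$U_H$ is non-empty.
\end{lemma}

\begin{proof}
Let $w$ be a vertex of minimum degree $d$, and fix a general $P\in U_{H-w}$.

\vskip3pt
{\bf Case 1: $d\le3$.} The candidates form an irreducible variety of positive dimension. We check that a general candidate is good. It certainly differs from all the lines of $P$.

For (G1), suppose that $b$ is not adjacent to $w$ but $\ell_b$ meets every candidate. In types $(0,0)$, $(1,0)$ and $(2,0)$, this is ruled out by the classical facts. In type $(3,0)$, $\ell_b$ would lie in the same ruling as the three neighbors of $w$, contrary to (G3).

In the other two types, $w$ lies in a triangle $uvw$. Let $p=\ell_u\cap\ell_v$. Then $p\notin\ell_b$, since otherwise $uv$ would lie in two triangles. This settles type $(0,1)$. In type $(1,1)$, let $a$ be the third neighbor of $w$, and let $\pi$ be the plane spanned by $p$ and $\ell_a$. We must have $\ell_b\subset\pi$, so $ab$ is an edge. The lines $\ell_u$ and $\ell_v$ are skew to $\ell_a$, so they meet $\pi$ only at $p$, and they miss $\ell_b$. This contradicts Lemma \ref{twoedges}.

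For (G2), we need a candidate outside the plane of $\ell_u$ and $\ell_v$. This is clear in type $(0,1)$. In type $(1,1)$ it holds because $\pi$ does not contain $\ell_u$.

For (G3), suppose that a general candidate lies in the ruling containing three pairwise skew lines $\ell_{b_1},\ell_{b_2},\ell_{b_3}$, where the $b_i$ are not adjacent to $w$. Then the candidates are exactly that ruling, so $w$ has type $(3,0)$. Each $b_i$ is then adjacent to the three neighbors of $w$. This gives a $K_{3,4}$, which is impossible.

\vskip3pt
{\bf Case 2: $d=4$.} Let $n=|V|$, and let $n_4$ be the number of vertices of degree 4. By \eqref{sparse},
$$25n-5n_4\le10e(V)\le22n-36.$$
Since $n\ge n_4$, this gives $n_4\ge18$.

Let $w'\ne w$ be any vertex of degree 4 that is not adjacent to $w$. By induction and Lemma \ref{dom}, both $U_{H-w}$ and $U_{H-w'}$ dominate $U_{H-w-w'}$. Since $P$ is general, its restriction to $H-w-w'$ extends to a good realization of $H-w'$. So some candidate for $w$ satisfies all the instances of (G1)--(G3) that do not involve $w'$.

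There are at most two candidates. If none is good, then each violates a condition involving $w$ and at most three other vertices. These vertices, together with $w$ and its neighbors, number at most 11. So we can choose $w'$ to be none of them, which is a contradiction.
\end{proof}

\begin{lemma}
$U_H$ is irreducible.
\end{lemma}

\begin{proof}
If $w$ has degree at most 4, then every component of $U_H$ dominates the irreducible variety $U_{H-w}$. So we are done if the non-empty fibers of this map are irreducible. This is the case unless $w$ has type $(4,0)$. It is also the case if $w$ has type $(4,0)$ and has a \emph{twin}, meaning another vertex adjacent to all four of its neighbors. Indeed, the line of the twin is one of the two candidates, and it is not good.

So assume that all degrees are at least 4, and that no vertex of degree 4 lies in a triangle or has a twin.

Some vertex $v$ has at most one neighbor of degree $\ge5$. Otherwise the degrees that are at least 5 would sum to at least $2|V|$. Each of them exceeds 4 by at least a fifth of its value, so we would have $2e(V)\ge4|V|+\frac25|V|$, contrary to \eqref{sparse}.

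Let $u_1,\dots,u_t$ be the neighbors of $v$ of degree 4, and let $b$ be its remaining neighbor, if there is one. Put $H'=H-\{v,u_1,\dots,u_t\}$. The $u_i$ are not adjacent to each other or to $b$. Each $u_i$ has three neighbors in $H'$. In a good realization of $H'$, their lines are pairwise skew and lie on a quadric $Q_i$.

In any good realization of $H$, the quadrics $Q_i$ are distinct and do not contain $\ell_b$. To see this, note that $\ell_{u_i}\subset Q_i$. If $Q_i$ also contained $\ell_b$, or $\ell_{u_j}$ with $j\ne i$, then that line would be in the ruling of $\ell_{u_i}$. Its vertex would be a twin of $u_i$. Since $U_H$ is non-empty and dominates $U_{H'}$, the same facts hold at the generic point $P$ of $U_{H'}$.

Let $x$ be a generic point of $\ell_b$, or of $\PP^3$ if there is no $b$. Let $K$ be the algebraic closure of the field generated over $\CC$ by $P$ and $x$. Take $\ell_v$ to be a generic line through $x$ over $K$. Then $(P,\ell_v)$ is a generic point of $U_{H-\{u_1,\dots,u_t\}}$, so every component of $U_H$ has a point above it. To extend $(P,\ell_v)$ we must choose, for each $i$, one of the two points of $\ell_v\cap Q_i$. It suffices to show that all $2^t$ choices are Galois conjugate over $K(\ell_v)$.

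The lines through $x$ form a projective plane over $K$. Since $x\notin Q_i$, those tangent to $Q_i$ form a smooth conic $f_i=0$. These conics are distinct. For if $Q_i$ and $Q_j$ had the same tangent cone from $x$, then they would have the same tangent planes through $x$. As $x$ is generic on a line (or in space), they would share a dense set of tangent planes, and so $Q_i=Q_j$.

In affine coordinates, the $f_i$ are thus distinct irreducible polynomials, and they are independent modulo squares in $K(\ell_v)$. The points of $\ell_v\cap Q_i$ generate the extension given by $\sqrt{f_i}$. So the Galois group of the compositum is $(\mathbb{Z}/2)^t$, and it acts transitively on the choices.
\end{proof}

Together, the two lemmas give Proposition \ref{complex}.

\subsection{Real realizations}

Here we prove Proposition \ref{real}. The obstacle is that four real lines need not have a real transversal. We start with a criterion for one to exist.

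Represent real lines by Pl\"ucker vectors in $\Lambda^2\RR^4$. The wedge product gives a symmetric form $\langle\ ,\ \rangle$ of signature $(3,3)$, and two lines meet exactly when they are orthogonal. Fix vectors for two skew lines $a,b$, and put
$$\phi(\ell)=\langle\ell,a\rangle\langle\ell,b\rangle.$$
The sign of $\phi(\ell)$ depends only on the line $\ell$.

\begin{lemma}\label{sign}
If $\phi(\ell)\phi(\ell')<0$, then $\ell,\ell',a,b$ have exactly two transversals, and both are real.
\end{lemma}

\begin{proof}
Let $x=\langle\ell,a\rangle\langle\ell',b\rangle$, $y=\langle\ell,b\rangle\langle\ell',a\rangle$ and $z=\langle\ell,\ell'\rangle\langle a,b\rangle$. The Gram determinant of the four lines is $(x+y-z)^2-4xy$, which is positive because $xy=\phi(\ell)\phi(\ell')$. The whole form has negative determinant. So the orthogonal complement of the four lines is an indefinite plane, and its two isotropic directions are real.
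\end{proof}

Now let $H$ be $15/7$-sparse, and let $N\subset U_H$ be a non-empty Zariski open set. We find a real point in $N$ by induction on $|V|$.

Suppose first that some $w$ has degree at most 4 and is not of type $(4,0)$. The image of $N$ in $U_{H-w}$ contains a dense open set, so it contains a real point. Over that point, the candidates form an irreducible variety with dense real points. One of them gives a real point of $N$.

So assume that all degrees are at least 4, and that no vertex of degree 4 lies in a triangle. We claim that the vertices of degree 4 contain a cycle. Let $n_4$ be their number, and let $\sigma$ be the sum of the other degrees. If they induced a forest, then at least $2n_4$ edges would leave them, so $\sigma\ge2n_4$. Since $2e(V)=4n_4+\sigma$ and $|V|\le n_4+\sigma/5$, we would get
$$14e(V)-30|V|\ge\sigma-2n_4\ge0,$$
contrary to \eqref{sparse}.

Let $u_0,u_1,\dots,u_r$ be a shortest cycle of vertices of degree 4. It is induced, and $r\ge3$. Each $u_i$ has two neighbors $c_i,d_i$ off the cycle, and these are not adjacent. Consecutive vertices of the cycle have no common neighbor. We write $a=c_0$ and $b=d_0$, and we let $H'$ be $H$ with the cycle deleted.

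The image of $N$ in $U_{H-u_0}$ contains a dense open set $N_1$, and $N_1$ dominates $U_{H'}$. By induction, we can fix a real point $P\in U_{H'}$ that lies in the image of $N_1$ and satisfies the conclusion of Lemma \ref{twoedges}. From now on, we identify the vertices of $H'$ with their lines in $P$.

Let $T_i$ be the surface of transversals of $c_i$ and $d_i$. For a point $y$ off these two lines, let $\lambda_i(y)$ be the member of $T_i$ through $y$. A \emph{chain} is a tuple $(\ell_1,\dots,\ell_r)$ with $\ell_i\in T_i$, such that for each $i<r$ the line $\ell_i$ meets $\ell_{i+1}$ and is skew to $c_{i+1}$ and $d_{i+1}$. A chain is determined by $\ell_1$ and the points $\ell_i\cap c_i$ for $i\ge2$. In this way the chains form an open subset of $(\PP^1)^{r+1}$. The fiber of $N_1$ over $P$ is a non-empty open set of chains.

If some real chain has $\phi(\ell_1)\phi(\ell_r)<0$, then we can perturb it to a real chain in $N_1$ with the same property. By Lemma \ref{sign}, both candidates for $u_0$ are then real, and one of them gives a point of $N$. So we may assume that
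\begin{equation}\label{nosign}
\phi(\ell_1)\phi(\ell_r)\ge0\quad\text{for every real chain.}
\end{equation}
We will show that this contradicts sparsity.

Write a vector $y\in\RR^4$ as $y_c+y_d$, with the summands in the subspaces of $c_1$ and $d_1$. Then $\lambda_1(y)=y_c\wedge y_d$, and
$$\phi(\lambda_1(y))=F_a(y)F_b(y),\qquad\text{where }F_a(y)=\langle y_c\wedge y_d,a\rangle$$
and $F_b$ is defined in the same way. The form $F_a$ is a non-zero bilinear form in $y_c$ and $y_d$. If $a$ is skew to $c_1$ and $d_1$, then $F_a$ defines the smooth quadric through these three lines. If $a$ meets one of them, then $F_a$ defines two distinct real planes, one of which is spanned by the two meeting lines. The same holds for $F_b$.

\begin{lemma}\label{ruled}
Let $\Sigma$ be the plane or quadric defined by an irreducible factor of $F_aF_b$ of multiplicity one, and let $1\le j\le r$. If $\Sigma$ is a plane, then it contains $c_j$ or $d_j$. If $\Sigma$ is a quadric, then it contains both.
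\end{lemma}

\begin{proof}
It suffices to show that $\Sigma$ contains infinitely many lines of $T_j$. If it does not, then $\lambda_j$ maps $\Sigma$ dominantly to $T_j$. So for a general real point $y_0\in\Sigma$, the line $\ell=\lambda_j(y_0)$ is a general member of $T_j$, and it is transverse to $\Sigma$ at $y_0$. Hence $F_aF_b$ takes both signs on $\ell$.

Choose a general real point $y'\in\ell$. Then $\phi(\lambda_r(y'))\ne0$, because $a,b\notin\{c_r,d_r\}$. Choose a general real point $y\in\ell$ among those where $F_aF_b$ has the opposite sign. Then
$$\lambda_1(y),\ \dots,\ \lambda_j(y)=\ell=\lambda_j(y'),\ \dots,\ \lambda_r(y')$$
is a chain, since a general member of $T_i$ is skew to $c_{i+1}$ and $d_{i+1}$. This chain violates \eqref{nosign}.
\end{proof}

There are now two cases.

\vskip3pt
{\bf Case 1: one of $a,b$ is skew to both $c_1$ and $d_1$.} Say it is $a$, and let $Q$ be the quadric through $a,c_1,d_1$. By (G3), $F_b$ does not define the same quadric. So Lemma \ref{ruled} applies, and $Q$ contains $c_2,d_2,c_3,d_3$.

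By (G3), each ruling of $Q$ contains at most three lines of $P$. The pair $\{c_2,d_2\}$ is disjoint from $\{c_1,d_1\}$, so it lies in the ruling opposite to $a,c_1,d_1$. The pair $\{c_3,d_3\}$ is disjoint from $\{c_2,d_2\}$, so it is a subset of $\{a,c_1,d_1\}$. The eight vertices
$$a,\ c_1,\ d_1,\ c_2,\ d_2,\ u_1,\ u_2,\ u_3$$
therefore span at least $6+6+2=14$ edges. But $14>\frac{15}7\cdot6+1$.

\vskip3pt
{\bf Case 2: $a$ meets $f$ and $b$ meets $g$, where $f,g\in\{c_1,d_1\}$.} Let $\pi$ be the plane of $a$ and $f$. We first check that $F_b$ does not vanish on $\pi$. Let $f'$ be the other member of $\{c_1,d_1\}$, and let $z=f'\cap\pi$. The lines of $T_1$ in $\pi$ form the pencil through $z$. Suppose that they all meet $b$. Since $b$ is skew to $a$, it does not lie in $\pi$, so $b\cap\pi=z$. The point $z$ is not on $a$ or on $f$. So $a,f,b,f'$ span just the edges $af$ and $bf'$, and $b\cap f'\in\pi$. This contradicts our choice of $P$.

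By Lemma \ref{ruled}, $\pi$ contains a neighbor of each $u_j$. By (G2), the only lines of $P$ in $\pi$ are $a$ and $f$. So the vertices of the cycle are adjacent to $a$ and $f$ alternately, and the cycle has even length $2m\ge4$. In the same way, they are adjacent to $b$ and $g$ alternately.

Consider the cycle together with $a,b,f,g$. If $f=g$, we have $2m+3$ vertices and at least $5m+2$ edges. If $f\ne g$, we have $2m+4$ vertices and at least $6m+2$ edges. For $m\ge2$, both violate \eqref{sparse} with $\beta=15/7$.

\vskip3pt
So \eqref{nosign} is impossible, and Proposition \ref{real} is proved.

\subsection{Locally sparse graphs with many triangles}

Here we prove Proposition \ref{graph}. As in \cite{GS}, the starting point comes from Behrend's sets without three-term progressions \cite{Be}.

\begin{theorem}[Ruzsa and Szemer\'edi, \cite{RS}]
There are graphs with $n$ vertices and $n^{2-o(1)}$ triangles in which each edge lies in exactly one triangle.
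\end{theorem}

Let $p=L^{-\eta}$, $t=\lfloor p^{-2}\rfloor$ and $n=\lfloor L/t\rfloor$. Since $\eta<1/2$, $n$ grows like a power of $L$. Take a graph on $n$ vertices as in the theorem. Replace each vertex by $t$ vertices, and each edge by a complete bipartite graph. The result has $n^{2-o(1)}t^3$ triangles, and each edge lies in exactly $t$ of them. Now keep each edge independently with probability $p$.

Call a triangle of the random graph \emph{isolated} if it shares no edge with another triangle. A given triangle survives and is isolated with probability
$$p^3(1-p^2)^{3(t-1)}\ge p^3/27.$$
So the expected number of isolated triangles is at least $L^{2-o(1)}p$.

Call a subgraph \emph{forbidden} if it has $s$ vertices, where $3\le s\le50L^\kappa$, and has $m=\lceil\beta(s-2)+1\rceil$ edges. We have $m\ge s$. The hypothesis implies $\kappa<\eta$, so $2sp\le1$ for large $L$. The expected number of forbidden subgraphs with $s$ vertices is at most
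$$\binom Ls\binom{\binom s2}{m}p^m\le\Big(\frac{3L}s\Big)^s(2sp)^{\beta(s-2)+1}\le6L^2p\,\big(24Ls^{\beta-1}p^\beta\big)^{s-2}.$$
The quantity in the last parentheses is $O(L^{-\delta})$, where $\delta=\beta\eta-1-(\beta-1)\kappa>0$. Summing over $s$, we expect $O(L^{2-\delta}p)$ forbidden subgraphs.

Hence, for some outcome, the number of isolated triangles exceeds the number of forbidden subgraphs by $L^{2-o(1)}p$. Choose one edge from each forbidden subgraph, and discard the isolated triangle containing it, if there is one. Let $G$ be the union of the remaining isolated triangles. Each edge of $G$ lies in exactly one triangle, and $G$ has no forbidden subgraph.

Finally, as long as some vertex lies in fewer than two triangles, delete that vertex and the edges of its triangle, if any. This costs at most $L$ triangles in all. At least $L^{2-\eta-o(1)}$ triangles remain, which proves Proposition \ref{graph}.

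\section{Open problems}

What is the largest exponent that occurs in $k$-local configurations for every fixed $k$? We have shown that it lies between $17/11$ and $7/4$, and that it is at least $23/15$ for real configurations. Two steps of our proof stop at $\beta=11/5$. The irreducibility argument needs a vertex with at most one neighbor of high degree. Also, beyond this density the copies of $K_{3,4}$ in the random graph outnumber its edges, and they force four lines into a regulus. The Hermitian example suggests that the answer may be $5/3$.

For matroids with reguli, the exponent lies between $5/3$ and $7/4$. In the proof of the upper bound, the worst case is that a typical triple of lines has about $L^{1/4}$ transversals. Can this happen when the intersection points are joints?

Our real configurations come with no consistent choice of signs. The few points we look at can always be placed in $\RR^3$, but the placements of two overlapping sets may disagree about which side of a plane a point lies on. It would be interesting to know how much order information is needed to bring the exponent down to $3/2$.

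\end{document}
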